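# Finite-time Identification of Arbitrary Linear Systems: The Sample Complexity at Every Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, at every transition matrix, the order of the instance-specific sample complexity of identifying a linear system with standard Gaussian noise from one trajectory. For accuracy $\varepsilon$ and confidence $1-\delta$, it is $\log(1/(\varepsilon\delta))$, $\varepsilon^{-2+1/k}\log(1/\delta)$ or $\varepsilon^{-2}\log(1/\delta)$. The Jordan form decides which case holds and gives the integer $k$. One explicit estimator attains these rates at all matrices, and we characterize the matrices at which Ordinary Least Squares (OLS) does. Beyond stable systems, the controllability gramian can give the wrong answer: a random walk in dimension $d\ge2$ is as hard to identify as white noise. The proofs rest on bounds for the covariates matrix that are uniform across stable, unit and explosive roots, and on a change of measure that reflects an explosive eigenvalue into the unit disc.

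## 1 Introduction

We wish to estimate a matrix $A\in\mathbb R^{d\times d}$ from the states $x_1,\dots,x_{T+1}$ of the system
$$x_0=0,\qquad x_{t+1}=Ax_t+\eta_{t+1},$$
where the $\eta_t$ are i.i.d. $\mathcal N(0,I_d)$. Nothing is assumed about $A$. An estimator $\hat A=(\hat A_T)$ is *$(\varepsilon,\delta)$-PAC at $B$* at time $T$ if $\mathbb P_B(\|\hat A_T-B\|>\varepsilon)\le\delta$.

Accuracy at a single matrix is trivial to achieve, so the difficulty of an instance must be measured on a neighborhood. We use the definition of Jedra and Proutiere [1]. Let $\tau(\hat A,A)$ be the least $\tau\ge1$ such that, at all times $T\ge\tau$, the estimator is $(\varepsilon,\delta)$-PAC at every $B$ with $\|B-A\|\le3\varepsilon$. The *sample complexity at $A$* is
$$\tau^\star(A)=\inf_{\hat A}\tau(\hat A,A).$$
The infimum includes estimators designed with knowledge of $A,\varepsilon,\delta$.

Let $\Gamma_s=\sum_{j=0}^sA^j(A^j)^\top$ and $G_T=\sum_{s=0}^{T-1}\Gamma_s$. By [1], $\lambda_{\min}(G_T)$ must be at least of order $\varepsilon^{-2}\log(1/\delta)$. By [2], OLS meets this bound when $A$ is stable and $\varepsilon,\delta$ are small. It is natural to ask what $\tau^\star(A)$ is in general, and whether OLS attains it.

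We answer both questions for every $A$. Call an eigenvalue *derogatory* if its geometric multiplicity is at least two, and call $A$ *nonderogatory* if it has no such eigenvalue. Let $m(A)$ be the smallest modulus of an eigenvalue. Let $k$ be the size of the largest Jordan block with eigenvalue on the unit circle. For small $\varepsilon$ and $\delta$,
$$
\tau^\star(A)\asymp
\begin{cases}
\log\frac1{\varepsilon\delta}&\text{(i) if } m(A)>1,\text{ and either } A\text{ is nonderogatory or } d=2,\\[2pt]
\varepsilon^{-2+1/k}\log\frac1\delta&\text{(ii) if } m(A)=1\text{ and } A\text{ is nonderogatory},\\[2pt]
\varepsilon^{-2}\log\frac1\delta&\text{(iii) otherwise.}
\end{cases}\tag{1}
$$

The gramian bound can thus be far from the truth. At $A=2I_3$ it has order $\log(1/\varepsilon)$, and at $A=I_2$ it has order $1/\varepsilon$. In both cases $\tau^\star$ has order $1/\varepsilon^2$. In particular, the familiar $1/T$ rate at the identity cannot be made locally uniform by any estimator.

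**Notations.** We write $\|\cdot\|$ for the Euclidean and operator norms, $s_1\ge s_2\ge\cdots$ for singular values, and $W^*$ for the conjugate transpose. We assume $\varepsilon\le1$ and $\delta\le1/8$, and set $L=\log(1/\delta)$. The matrices $X$ and $E$ have rows $x_1^\top,\dots,x_T^\top$ and $\eta_2^\top,\dots,\eta_{T+1}^\top$, so that $\mathbb EX^\top X=G_T$. The positive constants $c,C$ may change from line to line. Appendix E states the standard facts (F1)–(F5) that we use.

## 2 Related work

For stable systems, [2] proves that OLS is $(\varepsilon,\delta)$-PAC once
$$\lambda_{\min}(G_T)\ge C\max\{\varepsilon^{-2},\mathcal J(A)^2\}(d+L),\qquad \mathcal J(A)=\textstyle\sum_s\|A^s\|;$$
see also [3]. Zhou and Tu [4] refine the dependence on the noise covariance, for stable systems or many trajectories. Simchowitz et al. [5] treat marginally stable systems up to logarithmic factors.

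Faradonbeh et al. [6] and Sarkar and Rakhlin [7] analyze OLS when no explosive eigenvalue is derogatory. For mixed spectra, the bounds of [7] contain powers of $\log T$ and constants that depend on a Jordan basis. Such constants are not controlled on a ball, where eigenvalues may merge or cross the unit circle. Theorem 2 removes both the logarithms and this dependence.

Nielsen [8] showed that OLS is inconsistent at a derogatory explosive eigenvalue. Phillips and Magdalinos [9] explained this through a data-dependent combination of coordinates that is stationary in reverse time, and gave a consistent instrumental variable method for their setting. Their observation is the starting point of Section 5, where we obtain lower bounds for all estimators. Uniform asymptotic theory is available for scalar autoregressions with any root [10] and for a class of non-explosive vector autoregressions [11].

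We also borrow the rescaling of explosive trajectories from Lai and Wei [12], the decomposition of the OLS error from [2, 7], and the coding method of Besag [13]. Reflecting unstable poles across the unit circle is a classical device in system identification; see for example [14].

## 3 Main results

The OLS estimator $A_T$ satisfies $A_T-A=E^\top X(X^\top X)^{-1}$.

**Theorem 1 (Sample complexity at every matrix).** *There is an estimator $\hat A$, depending only on $\delta$, with the following property. For every $A$ and all $\varepsilon,\delta\le c(A)$, both $\tau^\star(A)$ and $\tau(\hat A,A)$ have the order given in (1), with constants depending only on $A$.*

*The OLS estimator attains this order if $A$ has no derogatory eigenvalue of modulus at least one. Otherwise $\tau(\mathrm{OLS},A)=\infty$.*

The next result holds at all accuracy levels, with constants that are uniform on bounded sets of matrices. Let $\gamma(A)$ be the minimum of $1$ and of the numbers $s_{d-1}(A-\lambda I)$, where $\lambda$ ranges over the eigenvalues with $|\lambda|>1$. For $d=1$ set $\gamma=1$. Thus $\gamma=1$ for non-explosive systems, and $\gamma=0$ exactly when some explosive eigenvalue is derogatory. Define
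$$
\phi(m,\varepsilon,L)=\frac{(1-m+\varepsilon)L}{\varepsilon^2}\quad(m\le1),\qquad
\phi(m,\varepsilon,L)=\frac{L+\log\big(1+\frac{m-1}\varepsilon\big)}{m-1+\varepsilon}\quad(m>1).
$$

**Theorem 2 (OLS performance).** *Let $\|A\|\le R$ with $R\ge2$. There are constants $c,C$, depending only on $d$ and $R$, such that:*

*(a) if $\gamma(A)>0$, then OLS is $(\varepsilon,\delta)$-PAC at $A$ for all $T\ge C\phi\big(m(A),\varepsilon,\log\frac1{\gamma(A)\delta}\big)$;*

*(b) if an estimator is $(\varepsilon,\delta)$-PAC at time $T$ at all matrices within $2\varepsilon$ of $A$, then $T\ge c\,\phi(m(A),\varepsilon,L)$.*

The two bounds match whenever $\delta\le\gamma(A)$.

**Theorem 3 (Universal constants).** *For universal constants, and all $\varepsilon,\delta\le c$:*

*(a) $\tau^\star(I_d)\asymp(d+L)/\varepsilon^2$ for every $d\ge2$;*

*(b) for every estimator $\hat A$ there is $A\in\mathbb R^{2\times2}$ with $\|A\|\le2$ and*
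$$\tau(\hat A,A)\ge\frac{c}{\varepsilon\log(1/\varepsilon)}\,\tau^\star(A).$$

By (b), no single estimator is optimal with constants and thresholds independent of $A$. Some dependence on $A$ in Theorem 1 is therefore necessary.

All three theorems use Gaussian noise of known covariance. We do not track the dependence on $d$ in Theorem 2, so [2] remains sharper in $d$ for stable systems at high accuracy.

## 4 Spectrum of the Covariates Matrix

In this section $\|A\|\le R$, constants depend only on $d$ and $R$, and $\Lambda=\log(1/(\gamma(A)\delta))$.

**Theorem 4.** *Let $T\ge C\Lambda$. There is an integer $\ell\ge cT/\Lambda$ such that, with probability at least $1-\delta/2$,*
$$e^{-C\Lambda}G_T\preceq X^\top X\preceq e^{C\Lambda}G_T\qquad\text{and}\qquad X^\top X\succeq cT\,\Gamma_{\ell-1}.$$

The proof uses two lemmas. The first is deterministic and is proved in Appendix A. Put $t_0=\lceil T/2\rceil$.

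**Lemma 1 (Growth of gramians).** *Let $v$ lie in an $A^\top$-invariant subspace on which the eigenvalues have modulus in $[m,\rho]$. Put $g(s)=\|(A^\top)^sv\|^2$, with negative powers taken on that subspace.*

*(a) If $\ell\le T$ is a positive multiple of $d$ and $\rho^\ell\le2$, then $v^\top G_Tv\le e^{CT/\ell}\,T\,v^\top\Gamma_{\ell-1}v$.*

*(b) For all $\ell\ge1$, $\ v^\top\Gamma_{\ell-1}v\ge c\|v\|^2/\big((1-m)_++1/\ell\big)$.*

*(c) If $m>1$ and $T\ge2d$, then*
$$\sum_s(t_0-s)_+\,g(s)\le Cm^{-T/(2d)}\sum_s(T-s)_+\,g(s),$$
*where both sums run over $s\ge0$, or both over $s\in\mathbb Z$.*

The second lemma treats explosive modes. Its constants do not deteriorate when eigenvalues approach each other or the unit circle.

**Lemma 2.** *Let $F\in\mathbb R^{r\times r}$, $r\le d$, satisfy $\|F\|\le R$, $m(F)>1$ and $\gamma(F)\ge\gamma>0$. Put*
$$D=F^{-1},\qquad S(b)=\sum_{j\ge0}D^jbb^\top(D^j)^\top,\qquad z=\sum_{s\ge1}D^s\xi_s,$$
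*where the $\xi_s$ are i.i.d. $\mathcal N(0,I_r)$. With probability at least $1-\delta$, we have $S(z)\succeq c(\gamma\delta)^C\,\mathbb ES(z)$.*

### 4.1 Proof of Lemma 2

Let $\mu_1,\dots,\mu_r$ be the eigenvalues of $D$, in order of increasing modulus. By (F1), $S(z)\preceq(2r/\delta)\mathbb ES(z)$ with probability at least $1-\delta/2$. It therefore suffices to show that, with probability at least $1-\delta/2$,
$$\det S(z)\ge c(\gamma\delta)^C\det\mathbb ES(z).\tag{2}$$

**Step 1** (A well-conditioned cyclic vector). Let $\mathcal K_b=[b,Db,\dots,D^{r-1}b]$. For $r\ge2$, consider the functions
$$\max_{\|b\|=1}|\det\mathcal K_b|\qquad\text{and}\qquad\min_{\lambda\in\operatorname{spec}F}s_{r-1}(F-\lambda I)$$
on the compact semialgebraic set $\{\|F\|\le R,\ m(F)\ge1\}$. Both are continuous and semialgebraic, and both vanish exactly at derogatory matrices. Since $\|D\|\le R^{r-1}$, (F5) gives a unit vector $b$ with $\|\mathcal K_b^{-1}\|\le C\gamma^{-C}$. For $r=1$ take $b=1$.

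Put $H=\sum_{s\ge1}sD^sbb^\top(D^s)^\top$. Using $I\preceq\|\mathcal K_b^{-1}\|^2\mathcal K_b\mathcal K_b^\top$, we get
$$\mathbb ES(z)=\sum_{s\ge1}sD^s(D^s)^\top\preceq C\gamma^{-C}H.\tag{3}$$

**Step 2** (The determinant of $H$). For $v\in\mathbb C^r$ let
$$f_v(\zeta)=v^\top(I-\zeta D)^{-1}b=\sum_{s\ge0}(v^\top D^sb)\zeta^s.$$
As $b$ is cyclic, $v\mapsto f_v$ is a bijection onto the functions $q(\zeta)/\prod_i(1-\mu_i\zeta)$ with $\deg q<r$. In the $L^2$ norm of the unit circle, $v^*S(b)v=\|f_v\|^2$. By Cauchy–Schwarz, $v^*Hv\le\|f_v\|\,\|f_v'\|$.

This function space has the orthonormal Takenaka–Malmquist basis [15]
$$e_i(\zeta)=\frac{\sqrt{1-|\mu_i|^2}}{1-\mu_i\zeta}\prod_{j<i}\frac{\zeta-\bar\mu_j}{1-\mu_j\zeta}.$$
On the unit circle, $|e_i'/e_i|\le\sum_{j\le i}2/(1-|\mu_j|)\le2r/(1-|\mu_i|)$. Hadamard's inequality in this basis gives
$$\det H\le\det S(b)\prod_i\frac{2r}{1-|\mu_i|}.\tag{4}$$

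**Step 3** (The random determinant). Write $z=f(D)b$ with $f$ a real polynomial. Then $S(z)=f(D)S(b)f(D)^\top$. If $w_i$ is a unit left eigenvector for $\mu_i$, then $w_i^*z=f(\mu_i)w_i^*b$. Hence
$$\det S(z)=\det S(b)\prod_i|f(\mu_i)|^2\ge\det S(b)\prod_i|w_i^*z|^2.$$
We have $\mathbb E|w_i^*z|^2=|\mu_i|^2/(1-|\mu_i|^2)\ge c/(1-|\mu_i|)$. The real or the imaginary part of $w_i^*z$ is a Gaussian variable carrying at least half of this variance. So with probability at least $1-\delta/2$, we have $|w_i^*z|^2\ge c\delta^2/(1-|\mu_i|)$ for all $i$. Together with (3) and (4), this proves (2). ∎

### 4.2 Proof of Theorem 4

Let $K\ge2$ be a constant, chosen in Step 3. One of the intervals $(K^j\Lambda,K^{j+1}\Lambda)$, $0\le j\le d$, contains none of the numbers $T\log|\lambda|$, $\lambda\in\operatorname{spec}A$. Call it $(a,Ka)$.

Split $\mathbb R^d=\mathcal U_0\oplus\mathcal U_1$ into the spectral subspaces of $A^\top$ for $|\lambda|^T\le e^a$ and for $|\lambda|^T\ge e^{Ka}$. If $U$ is an orthonormal basis of either subspace, then $y_t=U^\top x_t$ satisfies $y_{t+1}=Fy_t+\xi_{t+1}$, with $F=U^\top AU$ and standard Gaussian noise.

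Let $X'$ consist of the first $t_0$ rows of $X$. We use five events, each failing with probability at most $\delta/10$. By (F1), the first two can be taken to be
$$X^\top X\preceq(10d/\delta)G_T,\qquad X'^\top X'\preceq(10d/\delta)G_{t_0}.\tag{5}$$
The constants in Steps 1 and 2 do not depend on $K$.

**Step 1** (Slow modes). Let $n=\lceil Ca\rceil$ with $C$ large. Let $\ell$ be the largest multiple of $d$ with $(n+1)d\ell\le t_0$. When $T/a$ is large enough, $\ell\asymp T/a$, and $|\lambda|^\ell\le2$ on $\mathcal U_0$. For $v\in\mathbb R^d$ put $p(v)^2=Tv^\top\Gamma_{\ell-1}v$.

Work on $\mathcal U_0$, of dimension $r$. Let $\sum_jc_j\zeta^{r-j}$ be the characteristic polynomial of $F^\ell$, so that $\sum_j|c_j|\le3^d$. For $t\ge d\ell$ put $\tilde y_t=\sum_jc_jy_{t-j\ell}$. The coefficient of $\xi_{t-s}$ in $\tilde y_t$ is $F^s$ for $s<\ell$. By Cayley–Hamilton it vanishes for $s\ge d\ell$. Hence the $\tilde y_t$ have a common covariance $\Sigma\succeq U^\top\Gamma_{\ell-1}U$, and those in one residue class modulo $d\ell$ are independent.

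The times $d\ell\le t<(n+1)d\ell$ form $d\ell$ classes of size $n$. By (F2), each class satisfies $\sum\tilde y_t\tilde y_t^\top\succeq n\Sigma/4$, except with probability $\delta/20$. By Markov's inequality, at least half of the classes do so, except with probability $\delta/10$. Also $\sum_t\tilde y_t\tilde y_t^\top\preceq9^d\sum_{t\le t_0}y_ty_t^\top$. With Lemma 1(a) and (5), we obtain for all $v\in\mathcal U_0$
$$\|X'v\|\ge c_1p(v),\qquad\|Xv\|+(v^\top G_Tv)^{1/2}\le e^{C_1a}p(v).\tag{6}$$

**Step 2** (Fast modes). Work on $\mathcal U_1$. Restricting a map to a subspace cannot decrease its second smallest singular value, so $\gamma(F)\ge\gamma(A)$. Take $z$ as in Lemma 2, and set $y_t=0$ for $t\le0$. For $v=Uu$ put $q(v)^2=\sum_{s\in\mathbb Z}(T-s)_+g(s)$, which is at least $v^\top G_Tv$.

Decompose $y_t=F^tz+(y_t-F^tz)$ for $-\infty<t\le T$. The energy of the first term is
$$\sum_{t\le T}(u^\top F^tz)^2=u^\top F^TS(z)(F^T)^\top u,$$
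and its mean is $q(v)^2$. By Lemma 1(c), the second term has expected energy
$$\sum_{s<0}(T-s)g(s)\le2\sum_{s\in\mathbb Z}(t_0-s)_+g(s)\le Ce^{-Ka/(2d)}q(v)^2.$$
The same bound holds for $v^\top G_{t_0}v$, and hence for $p(v)^2\le4v^\top G_{t_0}v$.

Apply Lemma 2 to the first term and (F1) to the second, and recall (5). After increasing $C_1$, and with $\omega=e^{(C_1-K/(4d))a}$, all $v\in\mathcal U_1$ satisfy
$$\|Xv\|\ge(e^{-C_1a}-\omega)q(v),\qquad\|X'v\|+p(v)\le\omega q(v).\tag{7}$$

**Step 3** (Combining the two). We may assume $c_1\le1$. Choose $K$ so that $\omega\le c_1e^{-2C_1a}/8$ for all $a\ge1$. Write $v=v_0+v_1$ with $v_j\in\mathcal U_j$, and put $p=p(v_0)$, $q=q(v_1)$.

If $q\le4e^{2C_1a}p$, then $\|Xv\|\ge\|X'v\|\ge c_1p-\omega q\ge c_1p/2$. Otherwise $\|Xv\|\ge\|Xv_1\|-\|Xv_0\|\ge e^{-C_1a}q/2$. In both cases
$$\|Xv\|\ge c\,(p+e^{-2C_1a}q).$$
By (6) and (7), $p(v)\le p+\omega q$ and $(v^\top G_Tv)^{1/2}\le e^{C_1a}p+q$. Since $a\le K^d\Lambda$, both lower bounds follow. The upper bound is in (5). ∎

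### 4.3 Proof of Theorem 2

Part (b) is proved in Appendix B. For (a), apply (F3) with $S=e^{-C\Lambda}G_T$ and confidence $\delta/2$. On the event of Theorem 4 we have $X^\top X+S\preceq2X^\top X$ and $\log\det(I+S^{-1}X^\top X)\le C\Lambda$. Thus, with probability at least $1-\delta$,
$$\|A_T-A\|^2\le C\Lambda/\lambda_{\min}(X^\top X).$$
Write $m=m(A)$. By Lemma 1(b),
$$\|A_T-A\|\le C\Big(\sqrt{(1-m)_+\Lambda/T}+\Lambda/T\Big).$$
This proves (a) for $m\le1+\varepsilon$.

For $m>1+\varepsilon$, Lemma 1(c) and $G_{t_0}\succeq t_0I$ give $\lambda_{\min}(G_T)\ge cTm^{T/(2d)}$. Lemma 1(b) improves the bound on $G_{t_0}$ to $cT^2I$, and hence the factor $T$ to $T^2$. Therefore
$$\|A_T-A\|\le e^{C\Lambda}m^{-T/(4d)}/T.$$
Since $\log m\ge(m-1)/R$, the assumption on $T$ makes the numerator at most $\varepsilon/(m-1)$. It also gives $T\ge1/(m-1)$. In all cases $\phi(m,\varepsilon,\Lambda)\ge\Lambda/R$, so Theorem 4 applies. ∎

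## 5 Reflection of an Explosive Eigenvalue

This section proves the lower bounds at derogatory matrices. Write $t=T+1$ for the number of observed states.

Let $w^*B=\lambda w^*$ with $w\ne0$ and $|\lambda|>1$, where $w$ is real if $\lambda$ is real. Let $N$ be an orthonormal basis of $\operatorname{span}(\operatorname{Re}w,\operatorname{Im}w)$. Its dimension $\kappa$ is $1$ for real $\lambda$ and $2$ otherwise. We have $N^\top B=B_NN^\top$ with $B_N=N^\top BN$. Define
$$\Pi=\Big(\sum_{s\ge1}B_N^{-s}(B_N^{-s})^\top\Big)^{-1},\qquad P=N\Pi N^\top,\qquad\Sigma=(I+P)^{-1},\qquad\tilde B_w=\Sigma B.$$
Let $\mathbb Q_{B,w}$ be the law of the system with matrix $\tilde B_w$ and noise covariance $\Sigma$.

**Lemma 3 (Reflection).** *The spectrum of $\tilde B_w$ is that of $B$, with the eigenvalues of $B_N$ replaced by their inverses. Under $\mathbb Q_{B,w}$, the covariance of $N^\top x_s$ is at most $\Pi^{-1}$ for all $s$. Moreover,*
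$$\frac{d\mathbb Q_{B,w}}{d\mathbb P_B}=|\lambda|^{\kappa t}e^{-x_t^\top Px_t/2},\qquad x^\top Px\ge(|\lambda|^2-1)\frac{|w^*x|^2}{\|w\|^2}.\tag{8}$$

*Proof.* By definition, $B_N\Pi^{-1}B_N^\top=I+\Pi^{-1}$. This gives
$$\det(I+P)=|\lambda|^{2\kappa},\qquad B^\top(I-\Sigma)B=P,\qquad(I+\Pi)^{-1}B_N=\Pi^{-1}B_N^{-\top}\Pi.$$
In an orthonormal basis extending $N$, the matrix $B$ is block triangular. Multiplication by $\Sigma$ only replaces $B_N$ by $(I+\Pi)^{-1}B_N$, which proves the first claim.

The covariance of $N^\top x_s$ starts at zero and follows the monotone recursion
$$V\mapsto(I+\Pi)^{-1}B_NVB_N^\top(I+\Pi)^{-1}+(I+\Pi)^{-1}.$$
This recursion fixes $\Pi^{-1}$, which proves the second claim.

Expanding the square gives
$$(x'-\tilde B_wx)^\top\Sigma^{-1}(x'-\tilde B_wx)=\|x'-Bx\|^2+x'^\top Px'-x^\top Px.$$
The last two terms telescope along the trajectory, and the density follows. The inequality in (8) is Cauchy–Schwarz, because $w^*N\Pi^{-1}N^\top w=\|w\|^2/(|\lambda|^2-1)$. ∎

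For fixed $w$, the two laws in (8) become singular as $t$ grows. When $\lambda$ is derogatory, averaging over $w$ cancels the factor $|\lambda|^{\kappa t}$.

Let $W$ be a $d\times2$ matrix of rank two with $W^*B=\lambda W^*$. If $\lambda$ is real, take $W$ real, put $W_{\mathbb R}=W$, and let $e$ be uniform on the unit circle of $\mathbb R^2$. Otherwise put $W_{\mathbb R}=[\operatorname{Re}W,\operatorname{Im}W]$, which has rank four, and let $e$ be uniform on the unit sphere of $\mathbb C^2$. Write $e_\perp=(-\bar e_2,\bar e_1)^\top$.

**Lemma 4 (Averaged reflection).** *For every $t$ and every event $\mathcal E$,*
$$\mathbb E_e\,\mathbb Q_{B,We}(\mathcal E)\le C\,\mathbb P_B(\mathcal E)^{1/3},$$
*where $C$ depends only on the condition number of $W_{\mathbb R}$.*

*Proof.* Normalize $\|W\|=1$. Let $Z$ be the density of the mixture with respect to $\mathbb P_B$. By Hölder's inequality it suffices to bound $\mathbb E_BZ^{3/2}$. If $|\lambda|^{2t}\le2$, then $Z\le2$.

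Otherwise put $Y=(|\lambda|^2-1)^{1/2}W^*x_t$. For a unit vector $u$, the variable $|e^*u|$ is the absolute cosine of a uniform angle when $\kappa=1$. When $\kappa=2$, its square is uniform on $[0,1]$. So (8) yields
$$Z\le|\lambda|^{\kappa t}\,\mathbb E_e\exp(-|e^*Y|^2/2)\le C\big(|\lambda|^t/\|Y\|\big)^\kappa.$$
Under $\mathbb P_B$ we have $W^*x_t=\sum_s\lambda^{t-s}W^*\eta_s$. Hence $Y/|\lambda|^t$ is a centered Gaussian vector in $\mathbb R^{2\kappa}$ with covariance at least $cI$. Its negative moment of order $3\kappa/2<2\kappa$ is bounded. ∎

### 5.1 Derogatory eigenvalues on the unit circle

In the next two propositions, constants depend on $A$, and $\varepsilon,\delta\le c(A)$.

**Proposition 1.** *If $A$ has a derogatory eigenvalue $\lambda$ with $|\lambda|=1$, then $\tau^\star(A)\ge cL/\varepsilon^2$.*

*Proof.* Let $W$ consist of two orthonormal left eigenvectors for $\lambda$. We construct $\alpha\asymp\varepsilon$, a matrix $B$ with $\|B-A\|<3\varepsilon$, and $W_\alpha=W+O(\alpha)$ such that $W_\alpha^*B=\rho\lambda W_\alpha^*$, where $\rho=1+\alpha$. For $e$ in a set of probability at least $c$, the vector $w=W_\alpha e$ will satisfy
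$$\|\tilde B_w-A\|\le3\varepsilon,\qquad\|\tilde B_w-B\|>2\varepsilon,\qquad\|P\|\le C\alpha.\tag{9}$$

**Step 1** (Real $\lambda$). Take $\alpha=2\varepsilon$, $W_\alpha=W$ and $B=A+\alpha\lambda WW^\top$. Then
$$P=(\rho^2-1)ww^\top,\qquad\tilde B_w=B-(\rho-\rho^{-1})\lambda ww^\top,\tag{10}$$
and (9) holds for every $e$.

**Step 2** (Nonreal $\lambda$). Put $M_e=2\operatorname{Re}(\lambda Wee^*W^*)$, which is nonzero, and $M=2\operatorname{Re}(\lambda WW^*)=M_e+M_{e_\perp}$. Let
$$W_\alpha^*=W^*+\alpha\frac{\bar\lambda}{\lambda-\bar\lambda}(W^*\bar W)\bar W^*.$$
Expanding gives $W_\alpha^*(A+\alpha M)=\rho\lambda W_\alpha^*+O(\alpha^2)$. The map $\Delta\mapsto W_\alpha^*\Delta$ sends the real $d\times d$ matrices onto $\mathbb C^{2\times d}$, with a bounded right inverse. So some real $B=A+\alpha M+O(\alpha^2)$ satisfies $W_\alpha^*B=\rho\lambda W_\alpha^*$ exactly.

In the basis $(w,\bar w)$ we have $P=[w,\bar w]\,\Omega^{-1}[w,\bar w]^*$, where $\Omega=[w,\bar w]^*N\Pi^{-1}N^\top[w,\bar w]$. The diagonal entries of $\Omega$ are $\|w\|^2/(\rho^2-1)=1/(2\alpha)+O(1)$. The off-diagonal entries have modulus $|w^*\bar w|/|\rho^2\lambda^2-1|=O(1)$. Hence $P=4\alpha\operatorname{Re}(ww^*)+O(\alpha^2)$, and
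$$B-\tilde B_w=2\alpha M_e+O(\alpha^2),\qquad\tilde B_w-A=\alpha(M_{e_\perp}-M_e)+O(\alpha^2).$$
Let $q=\max_e\|M_e\|$ and choose $2\alpha q=5\varepsilon/2$. Then $\|B-A\|<3\varepsilon$, and (9) holds whenever $\|M_e\|>0.9q$.

**Step 3** (Change of measure). Suppose that $\hat A_T$ is $(\varepsilon,\delta)$-PAC at $B$ and at all these $\tilde B_w$. Let $\mathcal E=\{\|\hat A_T-B\|>\varepsilon\}$. By Lemma 4, some $w$ satisfying (9) has $\mathbb Q_{B,w}(\mathcal E)\le C\delta^{1/3}$. By (9), $\mathbb P_{\tilde B_w}(\mathcal E^c)\le\delta$.

The laws $\mathbb Q_{B,w}$ and $\mathbb P_{\tilde B_w}$ have the same transition matrix, and their noise covariances differ by $O(\alpha)$. Their Kullback–Leibler divergence is thus at most $Ct\alpha^2$. By (F4), $e^{-Ct\alpha^2}\le C\delta^{1/3}$. Therefore $T\ge cL/\alpha^2$. ∎

### 5.2 Derogatory eigenvalues outside the unit circle

**Proposition 2.** *If $d\ge3$ and $A$ has a derogatory eigenvalue $\lambda$ with $|\lambda|>1$, then $\tau^\star(A)\ge cL/\varepsilon^2$.*

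*Proof.* The reflected matrices now lie outside the ball. We therefore compare the reflections of two matrices that lie inside it.

Let $W$ be as before. We construct matrices $B_\theta$ and $W_\theta=W+O(\|\theta\|)$ with $W_\theta^*B_\theta=\lambda W_\theta^*$. We draw $\theta$ uniformly from a ball of radius $c\varepsilon$, independently of $e$, and define $\theta'=\theta'(\theta,e)$ with the following properties.

1. $W_{\theta'}e=W_\theta e$. Call this vector $w$.
2. The matrix $\Delta=B_{\theta'}-B_\theta$ satisfies $\Delta=\Delta NN^\top$ and $\|\Delta\|>2\varepsilon$. Both $B_\theta$ and $B_{\theta'}$ are within $3\varepsilon$ of $A$.
3. The laws of $(\theta,e)$ and $(\theta',e)$ are at most $C$ times the product of the uniform laws on a ball of radius $C\varepsilon$ and on the sphere.

**Step 1** (Real $\lambda$). Since $d\ge3$, there is a unit vector $u$ with $W^\top u=0$. For $\theta\in\mathbb R^2$ take
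$$B_\theta=A+u\theta^\top W^\top,\qquad W_\theta=W,\qquad\theta'=\theta+\tfrac52\varepsilon e.$$
Then $\Delta=\frac52\varepsilon uw^\top$, and the three properties hold.

**Step 2** (Nonreal $\lambda$). For small $\theta\in\mathbb C^{2\times2}$ put $W_\theta=W+\bar W\theta$. The map $x\mapsto W_\theta^*x$ is a real-linear bijection from the range of $W_{\mathbb R}$ onto $\mathbb C^2$. Let $\Phi_\theta$ be its inverse, and set
$$B_\theta x=Ax+\Phi_\theta\big(W_\theta^*(\lambda I-A)x\big).$$
Then $W_\theta^*B_\theta=\lambda W_\theta^*$ and $\|B_\theta-A\|\le C\|\theta\|$.

For $h\asymp\varepsilon$, let $\theta'=\theta+h(I-\theta\bar\theta)\bar e\,e_\perp^*$. Property 1 is clear. Since $\bar W(I-\theta\bar\theta)=\bar W_\theta-W_\theta\bar\theta$, we have
$$W_{\theta'}=W_\theta(I-h\bar\theta\bar e\,e_\perp^*)+h\bar w\,e_\perp^*.$$
It follows that $W_{\theta'}^*\Delta=W_{\theta'}^*(\lambda I-B_\theta)=h(\lambda-\bar\lambda)e_\perp\bar w^*$. In other words,
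$$\Delta x=h\,\Phi_{\theta'}\big((\lambda-\bar\lambda)e_\perp\bar w^*x\big).$$
Thus $\Delta=\Delta NN^\top$ and $\|\Delta\|=h(\beta(e)+O(\varepsilon))$ for a continuous positive function $\beta$. The choice $h=5\varepsilon/(2\beta(e))$ gives Property 2. For fixed $e$, the map $\theta\mapsto\theta'$ has derivative $I+O(\varepsilon^2)$, which gives Property 3.

**Step 3** (Change of measure). Suppose that $\hat A_T$ is $(\varepsilon,\delta)$-PAC on the ball. Put
$$f(\theta,e)=\mathbb Q_{B_\theta,W_\theta e}\big(\|\hat A_T-B_\theta\|>\varepsilon\big)\,\mathbf 1\{\|B_\theta-A\|\le3\varepsilon\}.$$
By Lemma 4 and Property 3, $\mathbb E[f(\theta,e)+f(\theta',e)]\le C\delta^{1/3}$.

The two reflections share $w$ and $\lambda$, and hence $N$, $\Pi$ and $\Sigma$. Their transition matrices differ by $\Sigma\Delta$. By Property 2 and Lemma 3, their divergence is at most
$$\tfrac12t\|\Delta\|^2\operatorname{tr}\Pi^{-1}\le Ct\varepsilon^2.$$
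Here $\Pi^{-1}$ is bounded because $B_N$ is bounded and has fixed eigenvalues outside the unit disc. By (F4), $f(\theta,e)+f(\theta',e)\ge\frac12e^{-Ct\varepsilon^2}$. Taking expectations completes the proof. ∎

## 6 Proof of Theorem 1

### 6.1 The estimator

We supplement OLS with two auxiliary estimators, analyzed in Appendices C and D.

The first regresses a state on both of its neighbors. Let $n=\lfloor T/4\rfloor$. Regress $x_{4j-2}$ on $(x_{4j-3},x_{4j-1})$, $j\le n$, by least squares. Let $\hat\Theta_1$ be the coefficient matrix of $x_{4j-3}$, and let $\hat H$ be the residual covariance with divisor $n-2d$. For a large universal constant $C_0$, set
$$\bar A_T=\hat H^{-1}\hat\Theta_1,\qquad\hat r=C_0\|\hat H^{-1}\|^{3/2}\sqrt{(d+L)/T}.$$

**Lemma 5.** *There is a universal $C$ such that for all $B$ and $T\ge C(d+L)$, with $\mathbb P_B$-probability at least $1-\delta/2$,*
$$\|\bar A_T-B\|\le\hat r\le C(1+\|B\|)^3\sqrt{(d+L)/T}.$$

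The second is used only when $d=2$. Let $\hat\lambda=x_T^\top x_{T-1}/\|x_{T-1}\|^2$. Put $A_T^\circ=\hat\lambda I$ if $\lambda_{\min}(X^\top X)\le|\hat\lambda|^T$, and $A_T^\circ=A_T$ otherwise.

**Lemma 6.** *Let $\lambda$ be real with $1<|\lambda|\le R$. There are $c,C$, depending only on $R$, such that if*
$$\varepsilon\le c(|\lambda|-1),\qquad\|B-\lambda I_2\|\le3\varepsilon,\qquad T\ge\frac{C\log(1/(\varepsilon\delta))}{|\lambda|-1},$$
*then $\|A_T^\circ-B\|\le\varepsilon/3$ with $\mathbb P_B$-probability at least $1-\delta/2$.*

Define $\hat A_T$ as the first matrix in the list $(A_T^\circ,A_T,\bar A_T)$ that lies within $2\hat r$ of $\bar A_T$. Omit $A_T^\circ$ when $d\ne2$. On the event of Lemma 5, the error of $\hat A_T$ is at most $3\hat r$, and every rejected candidate has error greater than $\hat r$.

### 6.2 Upper bounds

Let $\|B-A\|\le3\varepsilon$. Constants now depend on $A$. The bound $3\hat r$ gives $\tau(\hat A,A)\le CL/\varepsilon^2$ for every $A$, which covers case (iii).

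Suppose that $A$ has no derogatory eigenvalue of modulus at least one. For $d\ge2$ we then have $\min_{|z|\ge1}s_{d-1}(A-zI)>0$, so $\gamma(B)\ge c$ for small $\varepsilon$. By Theorem 2,
$$\tau(\mathrm{OLS},A)\le C\sup_B\phi(m(B),\varepsilon,L).$$
This is always at most $CL/\varepsilon^2$. It is at most $C\log(1/(\varepsilon\delta))$ if $m(A)>1$.

If $m(A)=1$, the Jordan form gives $\|(zI-A)^{-1}\|\le C(1-|z|)^{-k}$ for $|z|<1$. At an eigenvalue $z$ of $B$, this norm is at least $1/(3\varepsilon)$. Hence $m(B)\ge1-C\varepsilon^{1/k}$. Since $\phi\le2L/\varepsilon$ for $m\ge1$, the supremum is at most $C\varepsilon^{-2+1/k}L$. So OLS satisfies the upper bounds in (1).

Now let $A$ be nonderogatory and $T\ge CL$. If $d=2$, then $3\hat r$ is smaller than the distance from $B$ to the scalar matrices, so $\hat\lambda I$ is never selected. Thus, in every dimension, either $\hat A_T=A_T$, or $\hat A_T=\bar A_T$ and its error is at most $\hat r<\|A_T-B\|$. The estimator $\hat A$ therefore inherits the bounds for OLS, applied with $\delta/2$.

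The only remaining case is $A=\lambda I_2$ with $|\lambda|>1$. Either $A_T^\circ$ is selected, or the error is at most $3\hat r\le3\|A_T^\circ-B\|$. Lemma 6 gives the bound in (i).

### 6.3 Lower bounds

Theorem 2(b) gives the lower bound in case (i), and in case (iii) when $m(A)<1$. Every other matrix in case (iii) is covered by Proposition 1 or Proposition 2.

In case (ii), take a Jordan block of size $k$ with $|\lambda|=1$. Adding $(-\lambda h)^k$ to its lower left entry creates the eigenvalue $(1-h)\lambda$. If $\lambda$ is nonreal, make the conjugate change in the conjugate block. With $h=c\varepsilon^{1/k}$, this produces a real matrix $B$ with $\|B-A\|\le\varepsilon$ and $m(B)\le1-h$. Theorem 2(b), applied at $B$, gives $\tau^\star(A)\ge c\varepsilon^{-2+1/k}L$.

### 6.4 Concluding steps

It remains to show that OLS fails when $A$ has a derogatory eigenvalue $\lambda$ with $|\lambda|\ge1$. If $|\lambda|=1$, take $B$ from Proposition 1 and write $W$ for $W_\alpha$. If $|\lambda|>1$, take $B=A$. In both cases $\|B-A\|<3\varepsilon$, and $\|\tilde B_{We}-B\|>2\varepsilon$ on a set of $e$ of probability at least $c$.

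Add to $B$ an arbitrarily small real matrix $\Delta$ with $W^*\Delta=0$. Choose it so that the remaining $d-2\kappa$ eigenvalues are simple and differ from those attached to $W$ and $\bar W$. This does not change $B-\tilde B_{We}$. By Lemma 3, all explosive eigenvalues of $\tilde B_{We}$ are now simple.

OLS is equivariant under linear changes of coordinates. Theorem 2, applied to $\Sigma^{-1/2}x_s$, thus shows that $A_T\to\tilde B_{We}$ in $\mathbb Q_{B,We}$-probability. Fatou's lemma and Lemma 4 give
$$\liminf_{T\to\infty}\mathbb P_B(\|A_T-B\|>\varepsilon)\ge c.$$
Hence $\tau(\mathrm{OLS},A)=\infty$ for $\delta<c$. ∎

## 7 Proof of Theorem 3

For $\rho=1+\alpha$ let $B=\rho I_d$. For a unit vector $w$, (10) gives $\tilde B_w=\rho I-(\rho-\rho^{-1})ww^\top$.

**(a)** Lemma 5 gives the upper bound. Steps 1 and 3 of Proposition 1 have universal constants, and give $\tau^\star(I_d)\ge cL/\varepsilon^2$. It remains to prove $\tau^\star(I_d)\ge cd/\varepsilon^2$ for large $d$.

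Take $\alpha=3\varepsilon$, so that every $\tilde B_w$ is within $3\varepsilon$ of $I_d$. Draw $w$ uniformly from the sphere. Let $\mathbb P$ and $\mathbb Q$ be the joint laws of $w$ and a trajectory drawn from $\mathbb P_{\tilde B_w}$ and $\mathbb Q_{B,w}$, respectively. Then
$$\mathrm{KL}(\mathbb P\|\mathbb Q)=\tfrac t2(\rho^2-1-2\log\rho)\le t\alpha^2.$$
For an estimator that is PAC on the ball, the event $\mathcal E=\{\|\hat A_T-\tilde B_w\|\le\varepsilon\}$ has $\mathbb P(\mathcal E)\ge1/2$.

Given the trajectory, any two vectors for which $\mathcal E$ holds make an angle whose sine is at most $2/3$. So $\mathcal E$ implies $|w^\top\hat w|\ge1/2$ for a unit vector $\hat w$ that depends only on the trajectory.

By (8), the conditional density of $w$ under $\mathbb Q$ is proportional to $\exp(-(\rho^2-1)(w^\top x_t)^2/2)$. The absolute component of $w$ along $x_t$ is therefore stochastically smaller than under the uniform law, and the orthogonal component has a uniform direction. Concentration on the sphere gives $\mathbb Q(\mathcal E)\le Ce^{-cd}$. By data processing,
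$$t\alpha^2\ge\tfrac12\log\frac1{\mathbb Q(\mathcal E)}-\log2\ge cd-C.$$

**(b)** Take $d=2$ and $\alpha=K\varepsilon$, with $K$ a large universal constant. Consider the family formed by $B$ and all the $\tilde B_w$. Each member $A$ of this family satisfies
$$\tau^\star(A)\le C\varepsilon^{-1}\log(1/(\varepsilon\delta)).$$
For $B$ this is Lemma 6. For $\tilde B_w$ it follows from Theorem 2, since all matrices within $3\varepsilon$ of $\tilde B_w$ have $\gamma\ge\varepsilon$ and $m\ge1-C\varepsilon$.

By Step 3 of Proposition 1, an estimator that is PAC at every member at time $T$ needs $T\ge cL/\varepsilon^2$. So $\tau(\hat A,A)\ge cL/\varepsilon^2$ for some member $A$. Dividing the two bounds proves the claim. ∎

## Appendix A. Proof of Lemma 1

(a) Let $h=\ell/d$. The characteristic polynomial of $(A^\top)^h$ on the subspace has bounded coefficients. By Cayley–Hamilton, $g(s)\le C\sum_{j=1}^dg(s-jh)$ for $s\ge\ell$. So for $i\ge d$, the sum $\sum_{0\le s<ih}g(s)$ grows by a factor at most $1+C$ when $i$ increases by one. Conclude with $G_T\preceq T\Gamma_{T-1}$.

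For the other parts, apply Cayley–Hamilton to $(A^\top)^{-h}$. Whenever $m^h\ge1/2$, it gives
$$g(s)\le Cm^{-2h}\sum_{j=1}^dg(s+jh).\tag{11}$$

(b) Take $s=0$ and sum (11) over $1\le h\le\min\{(\ell-1)/d,\ 1/(2(1-m)_+)\}$. Each value of $g$ occurs at most $d$ times on the right. If the range of $h$ is empty, use $\Gamma_{\ell-1}\succeq I$.

(c) Take $h=\lfloor T/(2d)\rfloor\ge T/(4d)$. Multiply (11) by $(t_0-s)_+$, which is at most $(T-s-jh)_+$, and sum over $s$. ∎

## Appendix B. Proof of Theorem 2(b)

The argument refines [1, Proposition 3] by using the Hellinger affinity. Let $w$ be a unit left eigenvector for an eigenvalue of modulus $m=m(A)$. Choose its phase so that $v=\operatorname{Re}w$ has $\|v\|\ge1/\sqrt2$. For a unit vector $u$, the matrices $A\pm2\varepsilon uv^\top$ are more than $2\varepsilon$ apart. Their laws have affinity
$$\mathbb E_A\exp(-2\varepsilon^2\|Xv\|^2)=\det\big(I+4\varepsilon^2\operatorname{Cov}(Xv)\big)^{-1/2}.$$
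By (F4), the logarithm of this determinant is at least $\log(1/(4\delta))\ge L/3$.

Let $\Omega$ be the Hermitian covariance of $(w^*x_t)_{t\le T}$, so that $\operatorname{Cov}(Xv)\preceq(\Omega+\bar\Omega)/2$. The function $\log\det(I+\cdot)$ is subadditive on positive semidefinite matrices. With $a=2\varepsilon^2$, we get $\log\det(I+a\Omega)\ge L/6$.

Up to a diagonal unitary, $\Omega$ is the covariance of a scalar autoregression with coefficient $m$. The scalar Kalman recursion gives $\det(I+a\Omega)=\prod_{t\le T}(1+q_t)$, where
$$q_1=a,\qquad q_{t+1}=a+\frac{m^2q_t}{1+q_t}.$$
Thus $\sum_{t\le T}q_t\ge L/6$.

The $q_t$ increase to the positive root of $q^2=a+(a+m^2-1)q$. This root is at most $C\varepsilon^2/(1-m+\varepsilon)$ for $m\le1$, which settles that case.

For $m>1$ the root is at most $C(m-1+\varepsilon)$, so $T(m-1+\varepsilon)\ge cL$. In addition $\sum_tq_t\le am^{2T+2}/(m-1)^2$, so $T(m-1)\ge\log((m-1)/\varepsilon)-C$. These two inequalities together give the claim. ∎

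## Appendix C. Proof of Lemma 5

Put $H=(I+B^\top B)^{-1}$, $h=\|H^{-1}\|=1+\|B\|^2$ and $r=\sqrt{(d+L)/T}$. The joint density shows that pairwise non-adjacent states with indices at most $T$ are conditionally independent given all other states. The conditional law of $x_t$ is
$$\mathcal N\big(HBx_{t-1}+HB^\top x_{t+1},\ H\big).$$

Apply this first to the regressors. Conditionally on the other states, the $n\times2d$ design matrix is $Z=Z_0+\Xi\operatorname{diag}(H^{1/2},H^{1/2})$, with $Z_0$ fixed and $\Xi$ standard Gaussian. Project onto an $(n-2d)$-dimensional subspace orthogonal to the columns of $Z_0$. By (F2), $s_{2d}(Z)\ge\frac12\sqrt{n/h}$ with probability at least $1-\delta/4$.

Apply it next to the responses. Conditionally, they follow a fixed-design Gaussian regression with coefficients $(HB,HB^\top)$ and noise covariance $H\preceq I$. Use (F2) for the projections of the noise onto the range of $Z$ and onto its orthogonal complement. Outside a further event of probability $\delta/4$,
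$$\|\hat\Theta_1-HB\|\le C\sqrt h\,r,\qquad\|H^{-1/2}\hat HH^{-1/2}-I\|\le Cr\le\tfrac12.$$
Hence $h/2\le\|\hat H^{-1}\|\le2h$. The identity
$$\bar A_T-B=\hat H^{-1}\big(\hat\Theta_1-HB+(H-\hat H)B\big)$$
then gives $\|\bar A_T-B\|\le Ch^{3/2}r$. ∎

## Appendix D. Proof of Lemma 6

Put $\rho=|\lambda|$ and $\omega=\rho^T$. The hypotheses ensure that $\omega^{0.01}\ge CT/(\varepsilon\delta^2)$ and that $[\rho-4\varepsilon,\rho+4\varepsilon]\subset[\rho^{0.99},\rho^{1.01}]$. This interval contains the singular values of $B$. Let $\beta$ be the distance from $B$ to the scalar matrices.

Write $x=x_{T-1}=B^{T-2}z$, where $z$ is $\eta_1$ plus an independent vector. The quadratic form
$$\det[z,Bz]=b_{21}z_1^2+(b_{22}-b_{11})z_1z_2-b_{12}z_2^2$$
has an eigenvalue of modulus at least $c\beta$. Condition on everything but the component of $\eta_1$ along the corresponding eigenvector. This gives $\mathbb P(|\det[z,Bz]|<u\beta)\le C\sqrt u$ for $u>0$. So with probability at least $1-\delta/2$,
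$$\sum_{t\le T+1}\|\eta_t\|\le\omega^{0.01},\qquad\|z\|\ge\omega^{-0.01},\qquad|\det[z,Bz]|\ge\beta\omega^{-0.01}.$$

On this event $c\omega^{0.98}\le\|x\|\le\omega^{1.02}$, and
$$|\det[x,Bx]|=|\det B|^{T-2}|\det[z,Bz]|\ge c\beta\omega^{1.97}.$$
Also $\hat\lambda=x^\top Bx/\|x\|^2+O(\omega^{-0.97})$. Hence
$$\omega^{0.99}\le|\hat\lambda|^T\le\omega^{1.01},\qquad\|\hat\lambda I-B\|\le2\beta+C\omega^{-0.97}.$$

If $\lambda_{\min}(X^\top X)>|\hat\lambda|^T$, then $\|A_T-B\|\le\|E\|/s_2(X)\le\omega^{-0.48}$.

Otherwise some unit vector $v$ has $\|Xv\|\le\omega^{0.51}$. Then $|v^\top x|$ and $|v^\top Bx|$ are at most $2\omega^{0.51}$, so $|\det[x,Bx]|\le C\omega^{1.53}$. This forces $\beta\le C\omega^{-0.44}$.

In both cases $\|A_T^\circ-B\|\le C\omega^{-0.44}\le\varepsilon/3$. ∎

## Appendix E. Standard results

**(F1)** A random positive semidefinite $r\times r$ matrix $S$ with finite mean satisfies $S\preceq(r/\delta)\mathbb ES$ with probability at least $1-\delta$. This is Markov's inequality for $\operatorname{tr}((\mathbb ES)^\dagger S)$.

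**(F2)** [16, Corollary 5.35] Let $n\ge r$. With probability at least $1-2e^{-u^2/2}$, all singular values of an $n\times r$ standard Gaussian matrix lie within $\sqrt r+u$ of $\sqrt n$.

**(F3)** ([17] and a net argument; see [2, Corollary 1].) For deterministic $S\succ0$, with probability at least $1-\delta$,
$$\|(X^\top X+S)^{-1/2}X^\top E\|^2\le8\log\frac{5^d\det(I+S^{-1}X^\top X)^{1/2}}\delta.$$

**(F4)** [18, Section 2.4] For probability measures $\mathbb P,\mathbb Q$ and any event $\mathcal E$,
$$\mathbb P(\mathcal E)+\mathbb Q(\mathcal E^c)\ge\tfrac12\Big(\int\sqrt{d\mathbb P\,d\mathbb Q}\Big)^2\ge\tfrac12e^{-\mathrm{KL}(\mathbb P\|\mathbb Q)}.$$

**(F5)** (Łojasiewicz inequality [19, Corollary 2.6.7].) Let $f,g$ be continuous semialgebraic functions on a compact semialgebraic set, with $g=0$ wherever $f=0$. Then $|f|\ge c|g|^C$ on that set, for some $c,C>0$.
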